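# Rotation invariant valuations on convex sets: a short proof of Alesker's theorems

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A valuation is a finitely additive function on the space $\mathcal K^d$ of nonempty compact convex subsets of $\mathbb R^d$. Hadwiger's characterization theorem [H] determines the continuous valuations which are invariant under rigid motions. Alesker [A1] considered what remains when only invariance under rotations is assumed. His answer is given in terms of *polynomial* valuations [Kh-P], those for which $\varphi(K+x)$ is a polynomial in $x$ of bounded degree. It consists of an approximation theorem and a classification theorem, and we give short proofs of both.

THEOREM A. *Let $d\ge1$ and let $G$ be any subgroup of $\mathrm O(d)$. Each continuous $G$-invariant valuation is the limit, uniformly on compact subsets of $\mathcal K^d$, of a sequence of continuous polynomial $G$-invariant valuations.*

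In [A1] this is stated for $G=\mathrm{SO}(d)$ and $G=\mathrm O(d)$. The case of the trivial group answers a question of V. Milman [A1, Section 7, Question 2].

The classification uses the generalized curvature measures $\Theta_0(K;\cdot),\dots,\Theta_{d-1}(K;\cdot)$ on $\mathbb R^d\times S^{d-1}$.

THEOREM B. (i) *Let $G=\mathrm{SO}(d)$ if $d\ge3$, and $G=\mathrm O(2)$ if $d=2$. The continuous polynomial $G$-invariant valuations on $\mathcal K^d$ are exactly the functions*

$$\varphi(K)=\sum_{j=0}^{d-1}\int p_j(|s|^2,\langle s,n\rangle)\,d\Theta_j(K;s,n),\tag{1.1}$$

*where the $p_j$ are polynomials in two variables. All of them are $\mathrm O(d)$-invariant.*

(ii) *The continuous polynomial $\mathrm{SO}(2)$-invariant valuations on $\mathcal K^2$ are exactly the functions*

$$\varphi(K)=\sum_{j=0}^{1}\int q_j(\langle s,n\rangle,\langle s,n'\rangle)\,d\Theta_j(K;s,n),\tag{1.2}$$

*where $q_0,q_1$ are polynomials in two variables and $n'=(-n_2,n_1)$.*

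As in [A1], passing to the leading term of $\varphi(K+x)$ reduces Theorem B to a classification of translation invariant, rotation equivariant valuations with values in polynomials. The difficulty lies in this classification. Alesker obtains it by a dimension count in five cases. His proof uses the Klain–Schneider theorem on simple valuations [K], [Sch2], McMullen's description of valuations of degree $d-1$ [Mc2], Hadwiger's characterization theorem, and a uniqueness theorem of Weil.

Later work offers two other routes. One is the decomposition of the space of valuations under $\mathrm{SO}(d)$ [A-B-S], which rests on the irreducibility theorem [A2]. The other is the description of *zonal* valuations, that is, translation invariant valuations which are also invariant under the rotations about one axis. It is due to Schuster and Wannerer [S-W] in the smooth case and to Knoerr [Kn1] in general. One of Knoerr's proofs, following an idea of Wannerer, reaches degree one through the hard Lefschetz theorem.

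The most elementary treatment known to us, and the closest to ours, is that of Brauner, Hofstätter and Ortega-Moreno [B-H-O]. They prove a zonal Klain–Schneider theorem and deduce that a zonal valuation of degree $j$ is determined by its restriction to a $(j+1)$-dimensional subspace containing the axis. There it has an integral representation, which they extend to the whole space by inverting an integral transform.

In place of restriction we use the operation

$$(D\varphi)(K)=\varphi(K\times[0,1])-\varphi(K),\qquad K\subset\mathbb R^{d-1},$$

which lowers both the degree of homogeneity and the dimension by one. By cutting simplices we show that $D$ is injective on zonal valuations of degree at least two. Moreover, $D$ takes each of the expected valuations to a positive multiple of its counterpart in $\mathbb R^{d-1}$. So only degree one remains, and there the problem is linear. We need no form of the Klain–Schneider theorem, no description of degree $d-1$, no integral transform and no dimension count. Hadwiger's characterization theorem comes out as a special case.

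To prove Theorem A we cut the valuation off outside a ball and convolve it with a polynomial, as in Landau's proof [La] of the Weierstrass theorem.

Several other ideas are borrowed as well. The use of orthogonal simplices and orthogonal products to reach degree one is Hadwiger's method [H]; for later versions see [Sch2], [A1], [C], [C-L-M], [Kn2] and [Lo]. Here it is adapted to a fixed axis and to valuations which need not be simple. The treatment of degree one by Schur's lemma follows [Sch3] and [A1]. The operation $D$ is a case of the push-forward of valuations [A3]. Its injectivity can also be deduced from [B-H-O] and [Mc2], but we prove it directly.

Section 2 lists the classical facts we use. Section 3 contains the cutting argument. Theorems B and A are proved in Section 4.

## 2. Preliminaries

We write $e_1,\dots,e_d$ for the standard basis, $\mathbb R^k$ for the span of $e_1,\dots,e_k$, and $B$ for the unit ball. Square brackets denote convex hulls, and $I_i=[-e_i/2,e_i/2]$. The space $\mathcal K^d$ carries the Hausdorff metric, in which the sets contained in a given ball form a compact family.

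*Definition* 2.1. A map $\varphi$ from $\mathcal K^d$ to a finite dimensional real vector space is a *valuation* if
$$\varphi(K\cup L)+\varphi(K\cap L)=\varphi(K)+\varphi(L)$$
whenever $K,L,K\cup L\in\mathcal K^d$. We put $\varphi(\emptyset)=0$. A valuation is *polynomial of degree at most $\ell$* if each function $x\mapsto\varphi(K+x)$ is a polynomial of degree at most $\ell$. It is *$j$-homogeneous* if $\varphi(tK)=t^j\varphi(K)$ for $t\ge0$.

It suffices to prove Theorems A and B for real-valued valuations, since complex and vector values can be treated one coordinate at a time.

THEOREM 2.2. *Let $\varphi$ be a continuous valuation on $\mathcal K^d$.*

(a) ([G]) *The inclusion-exclusion formula holds for $\varphi$ whenever a polytope is written as a finite union of polytopes.*

(b) ([Mc1]) *If $\varphi$ is translation invariant, then $\varphi(sK+tL)$ is a polynomial in $s,t\ge0$. Moreover $\varphi$ is uniquely a sum $\varphi_0+\dots+\varphi_d$ of continuous translation invariant valuations, with $\varphi_j$ being $j$-homogeneous.*

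(c) ([H]) *In this sum $\varphi_0$ is constant and $\varphi_d$ is proportional to the volume.*

By (a), triangulation and approximation, a continuous valuation which vanishes on the simplices of all dimensions is zero.

Let $\varphi$ be continuous and translation invariant, and let $K\in\mathcal K^{d-1}$. Cutting a prism parallel to its base shows that $a\mapsto\varphi(K+aI_d)-\varphi(K)$ is additive on $[0,\infty)$. It is also continuous, and so

$$\varphi(K+aI_d)=\varphi(K)+a\big(\varphi(K+I_d)-\varphi(K)\big),\qquad a\ge0.\tag{2.1}$$

The remaining facts can be found in [Sch1, Chapters 1–4 and Appendix]. Each $\Theta_j$ is a weakly continuous measure-valued valuation. It is covariant under isometries, and $\Theta_j(K;\cdot)$ is concentrated on $K\times S^{d-1}$. Its marginal on the sphere is the area measure $S_j(K,\cdot)$, and $S_0(K,\cdot)$ is the spherical Lebesgue measure $du$. For a polytope $P$,

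$$S_j(P,\omega)=\binom{d-1}{j}^{-1}\sum_{\dim F=j}\operatorname{vol}_j(F)\,\mathcal H^{d-1-j}\big(N(P,F)\cap\omega\big),\tag{2.2}$$

where $F$ runs over the faces of $P$, $N(P,F)$ is the normal cone, and $\mathcal H^k$ is Hausdorff measure. For a body of class $C^2_+$ with support function $h_K$,

$$dS_1(K,u)=\Box h_K(u)\,du,\qquad \Box=1+\tfrac1{d-1}\Delta_{S^{d-1}}.\tag{2.3}$$

For a smooth body, $\Theta_{d-1}$ is the boundary measure lifted by the outer normal. The divergence theorem and continuity therefore give, for all $K$ and even $\ell\ge0$,

$$\int|s|^\ell\langle s,n\rangle\,d\Theta_{d-1}(K;s,n)=(d+\ell)\int_K|s|^\ell\,ds.\tag{2.4}$$

Let $d\ge2$. The spaces $Y_m$ of real spherical harmonics of degree $m\ge0$ are mutually orthogonal. As real representations of $\mathrm{SO}(d)$ they are irreducible and pairwise inequivalent. The operator $\Box$ acts on $Y_m$ as the scalar $(1-m)(m+d-1)/(d-1)$, which vanishes only for $m=1$. The space $T_{d,\ell}$ of real homogeneous polynomials of degree $\ell$ on $\mathbb R^d$, restricted to the sphere, equals $Y_\ell\oplus Y_{\ell-2}\oplus\cdots$. Every smooth function on the sphere is a difference of support functions. The $C^2_+$ bodies whose support functions are finite sums of spherical harmonics are dense in $\mathcal K^d$.

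## 3. Valuations vanishing on orthogonal products

Let $d\ge2$ and $H=e_1^\perp$. The result of this section assumes no invariance under rotations.

PROPOSITION 3.1. *Let $\varphi:\mathcal K^d\to\mathbb R$ be a continuous, translation invariant, $j$-homogeneous valuation with $j\ge2$. Suppose that for every nonzero linear subspace $F\subset H$,*

$$\varphi(K+L)=0\quad\text{whenever }K\subset F^\perp,\ L\subset F.\tag{3.1}$$

*Then $\varphi=0$.*

Call a sequence of points a *chain* if its successive differences are mutually orthogonal. Zero differences are allowed.

LEMMA 3.2. *Let $E$ be a Euclidean affine space, $p\in E$, and $\psi$ a continuous valuation on $E$. If $\psi([p_1,\dots,p_k])=0$ for every chain $p,p_1,\dots,p_k$ in $E$ with $k\ge1$, then $\psi=0$.*

*Proof.* We use induction on $\dim E$. If $E$ is a point, take the chain $p,p$.

Otherwise let $E'$ be an affine hyperplane of $E$, and let $q$ be the orthogonal projection of $p$ onto $E'$. If $q,p_1,\dots,p_k$ is a chain in $E'$, then both $p,p_1,\dots,p_k$ and $p,p,p_1,\dots,p_k$ are chains in $E$. Hence the inductive hypothesis, with base point $q$, applies to the restriction of $\psi$ to $E'$. If $p\notin E'$, it also applies to the continuous valuation $A\mapsto\psi([p,A])$ on $E'$. Thus $\psi$ vanishes on all lower dimensional sets and on all pyramids with apex $p$.

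Let $P$ be a full dimensional polytope. The polytope $[p,P]$ is dissected into the pyramids with apex $p$ over the facets of $P$ which face away from $p$. It is also dissected into $P$ and the pyramids over the facets which face $p$. By Theorem 2.2(a), $\psi(P)=\psi([p,P])=0$. Continuity finishes the proof. $\square$

*Proof of Proposition* 3.1. Taking $F=H$ and $K=\{0\}$ in (3.1), we see that $\varphi$ vanishes on the convex subsets of $H$ and on their translates.

*Step* 1. *If $p,p_1,\dots,p_k$ is a chain with $p\notin H$ and $p_1,\dots,p_k\in H$, then $\varphi([p,p_1,\dots,p_k])=0$.*

Delete repeated points, and let $v_1,\dots,v_k$ be the successive differences. They are nonzero and mutually orthogonal, and $v_2,\dots,v_k\in H$. The simplex is a translate of
$$S=\Big\{\sum t_iv_i:\ 1\ge t_1\ge\dots\ge t_k\ge0\Big\}.$$
Put $C_0=2S$ and $C_i=2S\cap\{t_i\ge1\}$. The hyperplane $\{t_i=1\}$ cuts $C_{i-1}$ into $C_i$ and a second piece.

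For $i=1$ the second piece is $S$, and the section is parallel to $H$. So $\varphi(2S)=\varphi(S)+\varphi(C_1)$. For $i\ge2$ the second piece is given by
$$2\ge t_1\ge\dots\ge t_{i-1}\ge1,\qquad 1\ge t_i\ge\dots\ge t_k\ge0.$$
Both this piece and the section have the form in (3.1), with $F=\operatorname{span}(v_i,\dots,v_k)$. So $\varphi(C_{i-1})=\varphi(C_i)$.

Finally, $C_k$ is a translate of $S$. Therefore $2^j\varphi(S)=\varphi(2S)=2\varphi(S)$, and $\varphi(S)=0$.

*Step* 2. *If $p\notin H$ and $A\subset H$ is compact and convex, then $\varphi([p,A])=0$.*

Let $q$ be the projection of $p$ onto $H$. A chain $q,p_1,\dots,p_k$ in $H$ remains a chain when $q$ is replaced by $p$. By Step 1, Lemma 3.2 applies to the valuation $A\mapsto\varphi([p,A])$ on $H$, with base point $q$.

*Step* 3. *The valuation $\varphi$ vanishes on every simplex.*

By continuity it suffices to treat simplices whose vertices outside $H$ have distinct first coordinates. We use induction on the number $m$ of these vertices. The cases $m\le1$ have been settled.

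If $m\ge2$, write the simplex as $[a,b,R]$, where $a,b\notin H$ and $R$ is the set of the other vertices. The line through $a$ and $b$ meets $H$ at a point $c$. Rename $a,b,c$ as $x,y,z$, with $y$ between $x$ and $z$. Then
$$\varphi([x,z,R])+\varphi([y,R])=\varphi([x,y,R])+\varphi([y,z,R]).$$
One of these four simplices is $[a,b,R]$. Each of the other three omits $a$ or $b$ from its vertices and has no new vertex outside $H$. By induction $\varphi$ vanishes on these three, and so $\varphi([a,b,R])=0$.

It follows that $\varphi=0$. $\square$

## 4. Main results: classification and approximation

Let $d\ge2$. Denote by $\Gamma^j_{d,\ell}$ the space of continuous, translation invariant, $j$-homogeneous valuations $\Phi:\mathcal K^d\to T_{d,\ell}$ such that

$$\Phi(UK)(Ux)=\Phi(K)(x)\tag{4.1}$$

for all $U\in\mathrm{SO}(d)$. Since $\mathrm{SO}(d)$ is transitive on the sphere, $\Phi$ is determined by the real valuation $K\mapsto\Phi(K)(e_1)$. The latter is invariant under the rotations fixing $e_1$.

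For $j\le d-1$, the space $\Gamma^j_{d,\ell}$ contains the valuations
$$M^d_{j,b}(K)(x)=|x|^{\ell-b}\int_{S^{d-1}}\langle x,u\rangle^b\,dS_j(K,u),\qquad 0\le b\le\ell,\quad \ell-b\text{ even}.$$

THEOREM 4.1. *Let $\Phi\in\Gamma^j_{d,\ell}$, where $1\le j\le d-1$.*

(a) *If $j=1$, there is $f\in T_{d,\ell}$ such that $\Phi(K)(e_1)=\int f(u)\,dS_1(K,u)$ for all $K$.*

(b) *If $d\ge3$, or if $d=2$ and* (4.1) *holds for all $U\in\mathrm O(2)$, then $\Phi$ is a linear combination of the $M^d_{j,b}$.*

We first deduce Theorem B from this statement.

*Proof of Theorem* B. By the properties of $\Theta_j$, the expressions (1.1) and (1.2) are continuous valuations with the stated invariance. They are polynomial, because replacing $K$ by $K+x$ amounts to replacing $s$ by $s+x$ in the integrand.

Conversely, let $\varphi$ be continuous, invariant, and polynomial of degree at most $\ell$. We use induction on $\ell$, starting from the zero valuation for $\ell=-1$. Define the *leading part* $\Phi(K)\in T_{d,\ell}$ as the homogeneous part of degree $\ell$ of the polynomial $x\mapsto\varphi(K+x)$.

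The coefficients of a polynomial of degree at most $\ell$ are fixed linear combinations of finitely many of its values. Hence $\Phi$ is a continuous valuation. It is translation invariant, since a shift of $x$ changes only terms of lower degree. It satisfies (4.1) for every $U$ which preserves $\varphi$, and so do its homogeneous components $\Phi_0,\dots,\Phi_d$.

It suffices to exhibit each $\Phi_j$ as the leading part of a valuation of the required form which is polynomial of degree at most $\ell$. Subtracting these valuations from $\varphi$ then lowers its degree.

*Case* 1. $j=0$ or $j=d$. By Theorem 2.2(c), $\Phi_0(K)=P_0$ and $\Phi_d(K)=\operatorname{vol}_d(K)P_d$, where $P_0,P_d\in T_{d,\ell}$ are rotation invariant. They vanish if $\ell$ is odd, and are multiples of $|x|^\ell$ if $\ell$ is even. In the latter case we take suitable multiples of
$$\int|s|^\ell\,d\Theta_0\qquad\text{and}\qquad\int|s|^\ell\langle s,n\rangle\,d\Theta_{d-1}.$$
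By (2.4), the second has degree at most $\ell$ and leading part $(d+\ell)\operatorname{vol}_d(K)|x|^\ell$. Both have the form (1.1). In the plane they also have the form (1.2), because $|s|^2=\langle s,n\rangle^2+\langle s,n'\rangle^2$.

*Case* 2. $1\le j\le d-1$, in part (i). We apply Theorem 4.1(b), noting that $M^d_{j,b}$ is the leading part of $\int|s|^{\ell-b}\langle s,n\rangle^b\,d\Theta_j$.

*Case* 3. $j=1$, in part (ii). With $f$ as in Theorem 4.1(a),
$$\Phi_1(K)(x)=\int f(\langle x,n\rangle,-\langle x,n'\rangle)\,dS_1(K,n),$$
since both sides belong to $\Gamma^1_{2,\ell}$ and agree at $x=e_1$. This is the leading part of $\int f(\langle s,n\rangle,-\langle s,n'\rangle)\,d\Theta_1$. $\square$

*Proof of Theorem* 4.1(a). By Theorem 2.2(b), $\Phi(sK+tL)$ is a polynomial in $(s,t)$. It is homogeneous of degree one, so it equals $s\Phi(K)+t\Phi(L)$. Thus
$$\Lambda(h_K-h_L)=\Phi(K)-\Phi(L)$$
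defines an $\mathrm{SO}(d)$-equivariant linear map on differences of support functions.

By Schur's lemma, $\Lambda$ vanishes on each $Y_m$ which does not occur in $T_{d,\ell}$. It also vanishes on $Y_1$, which consists of the support functions of points. On the finite sum of the remaining $Y_m$ the operator $\Box$ is invertible. Hence this sum contains an $f$ such that
$$(\Lambda h)(e_1)=\int f\,\Box h\,du$$
for all $h$ in the sum. On every other $Y_m$ both sides vanish. By (2.3), the assertion holds for all $C^2_+$ bodies whose support functions are finite sums of spherical harmonics. By continuity it holds for all $K$. $\square$

The next proposition allows us to descend to degree one.

PROPOSITION 4.2. *Let $d\ge2$ and $j\ge2$. Let $\varphi:\mathcal K^d\to\mathbb R$ be a continuous $j$-homogeneous valuation, invariant under translations and under the rotations fixing $e_1$. If $\varphi(K+I_d)=\varphi(K)$ for all $K\in\mathcal K^{d-1}$, then $\varphi=0$.*

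*Proof.* We use induction on $d$. First, $\varphi$ vanishes on $\mathcal K^{d-1}$. For $d=2$ this follows from Theorem 2.2(b) on the line, since $j>1$. For $d\ge3$, a quarter turn in the plane of $e_{d-1}$ and $e_d$ gives
$$\varphi(A+I_{d-1})=\varphi(A+I_d)=\varphi(A),\qquad A\in\mathcal K^{d-2},$$
so the inductive hypothesis applies to the restriction. Now (2.1) yields

$$\varphi(K+aI_d)=0\qquad\text{for }K\in\mathcal K^{d-1},\ a\ge0.\tag{4.2}$$

By Proposition 3.1 it remains to verify (3.1). After a rotation fixing $e_1$ we may assume that $F=\operatorname{span}(e_{k+1},\dots,e_d)$, with $1\le k\le d-1$. Fix $K\subset\mathbb R^k$ and put
$$\lambda(L)=\varphi(K+L),\qquad L\subset F.$$
This is a continuous valuation on $F$, invariant under translations and under $\mathrm{SO}(F)$. By (4.2) it vanishes on all prisms $A+aI_d$ with $A\subset F\cap\mathbb R^{d-1}$ and $a\ge0$. If $\dim F=1$, this says that $\lambda=0$.

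Let $\dim F\ge2$. The family of these prisms is closed under dilations, so every homogeneous component $\lambda_i$ vanishes on it. In particular the constant $\lambda_0$ is zero. By Theorem 4.1(a) with $\ell=0$, the component $\lambda_1$ is a multiple of the total mass of $S_1$, computed in $F$. This mass is positive for the segment $I_d$, so $\lambda_1=0$. The components $\lambda_i$ with $i\ge2$ vanish by the inductive hypothesis, since $2\le\dim F<d$. Hence $\lambda=0$. $\square$

*Proof of Theorem* 4.1(b). We use induction on $j$, for all $d$ at once.

Let $j=1$. We may average the polynomial $f$ of part (a) over the stabilizer of $e_1$ in $\mathrm{SO}(d)$, or in $\mathrm O(2)$ if $d=2$. This stabilizer is transitive on the unit sphere of $e_1^\perp$. So $f$ becomes a linear combination of the polynomials $|x|^{\ell-b}x_1^b$ with $\ell-b$ even. Then $\Phi$ agrees with the corresponding combination of the $M^d_{1,b}$ at $x=e_1$, and hence everywhere.

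Let $j\ge2$, so that $d\ge3$. Define
$$(D\Phi)(K)(x)=\Phi(K+I_d)(x)-\Phi(K)(x),\qquad K\in\mathcal K^{d-1},\ x\in\mathbb R^{d-1}.$$
This is a continuous translation invariant valuation with values in $T_{d-1,\ell}$. By (2.1) it is the coefficient of $a$ in $\Phi(K+aI_d)(x)$, so it is $(j-1)$-homogeneous. It satisfies (4.1) for all $U\in\mathrm O(d-1)$, because setting $Ue_d=(\det U)e_d$ extends $U$ to a rotation which preserves $I_d$. Thus the inductive hypothesis applies to $D\Phi$.

We claim that

$$DM^d_{j,b}=\frac{j}{d-1}\,M^{d-1}_{j-1,b}.\tag{4.3}$$

By continuity it suffices to check this on a polytope $P\subset\mathbb R^{d-1}$. Apply (2.2) to $P+aI_d$ with $a>0$. The contribution of the $j$-faces lying in the top or the bottom of this prism does not depend on $a$. The other $j$-faces are the sets $F+aI_d$, where $F$ is a $(j-1)$-face of $P$, possibly $P$ itself. Such a face has volume $a\operatorname{vol}_{j-1}(F)$, and its normal cone is the normal cone of $P$ at $F$ within $\mathbb R^{d-1}$. Since $\binom{d-2}{j-1}/\binom{d-1}{j}=j/(d-1)$, the coefficient of $a$ is as stated in (4.3).

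By the inductive hypothesis and (4.3), there is a linear combination $M$ of the $M^d_{j,b}$ with $D(\Phi-M)=0$. Proposition 4.2 shows that the valuation $K\mapsto(\Phi-M)(K)(e_1)$ vanishes. Therefore $\Phi=M$. $\square$

This completes the proof of Theorem B. The proof of Theorem A is independent of it.

*Proof of Theorem* A. Let $\varphi$ be a continuous $G$-invariant valuation. By a diagonal argument it suffices to fix $R>0$ and approximate $\varphi$ uniformly on the sets $K\subset RB$. Put
$$\psi(K)=\int_R^{R+1}\varphi(K\cap rB)\,dr,\qquad K\in\mathcal K^d.$$
For each $r$ the integrand is a $G$-invariant valuation in $K$. It is bounded by $C=\max\{|\varphi(L)|:L\subset(R+1)B\}$.

The integrand is also continuous in $(K,r)$ wherever $r\ne\operatorname{dist}(0,K)$. Indeed, if $r<\operatorname{dist}(0,K)$, all nearby intersections are empty. If $r>\operatorname{dist}(0,K)$, then $K$ meets the interior of $rB$, and intersection is continuous at such a pair [Sch1, Section 1.8]. By dominated convergence, $\psi$ is a continuous $G$-invariant valuation. It satisfies $|\psi|\le C$ and
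$$\psi(K)=\varphi(K)\ \text{ if }K\subset RB,\qquad \psi(K)=0\ \text{ if }K\cap(R+1)B=\emptyset.$$

Let $\rho=2R+1$ and $k_N(y)=c_N(\rho^2-|y|^2)^N$, where $c_N$ is chosen so that $\int_{\rho B}k_N=1$. Define
$$\varphi_N(K)=\int_{\mathbb R^d}k_N(y)\,\psi(K+y)\,dy.$$
The integrand vanishes unless $y\in(R+1)B+(-K)$. So for $K$ in a bounded family the integration is over a fixed compact set, and $\varphi_N$ is a continuous valuation. It is $G$-invariant because $k_N$ is radial. It is polynomial of degree at most $2N$, because
$$\varphi_N(K+x)=\int_{\mathbb R^d}k_N(y-x)\,\psi(K+y)\,dy.$$

If $K\subset RB$, only the points $y\in\rho B$ contribute to $\varphi_N(K)$, and there $k_N\ge0$. Hence for $0<\delta<\rho$,
$$|\varphi_N(K)-\varphi(K)|\le\sup_{|y|\le\delta}|\psi(K+y)-\psi(K)|+2C\int_{\delta\le|y|\le\rho}k_N(y)\,dy.$$
The first term tends to zero with $\delta$, uniformly in $K\subset RB$, since $\psi$ is uniformly continuous on compact families. For fixed $\delta$, comparison with the integral of $k_N$ over $(\delta/2)B$ bounds the last integral by
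$$\Big(\frac{2\rho}{\delta}\Big)^d\Big(\frac{\rho^2-\delta^2}{\rho^2-\delta^2/4}\Big)^N,$$
which tends to zero as $N\to\infty$. $\square$

*Remark.* The argument for Theorem A in [A1] sets $\Phi(K)(x)=\varphi(K+x)$ and lets a rotation $U$ act by replacing $x$ with $U^{-1}x$. This action does not in general preserve the identity $\Phi(K+y)(x)=\Phi(K)(x+y)$, which is required there, so that argument is incomplete as printed. An erratum to [A1] appeared in 2007. We have not been able to consult it, and claim no priority over it.
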